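\documentclass[prd,twocolumn,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Dc}{{\cal D}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Large-Order Behavior of the Scheme-Independent Series for
$\gamma_{\bar\psi\psi,IR}$ in an SU(3) Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In an SU(3) gauge theory with $N_f$ massless fermions, the infrared anomalous
dimension of the fermion bilinear has a scheme-independent expansion
$\sum_p \kappa_p \Delta_f^p$, with $\Delta_f=16.5-N_f$, which is known through
$p=4$. We calculate the behavior of $\kappa_p$ at large $p$, including its
normalization, by the semiclassical method. Instanton--anti-instanton pairs
give $\kappa_p \simeq -9.3\times 10^{16}\,(2/321)^p\,\Gamma(p-35/4)$, where the
sign is established analytically. Within this method, the series has zero
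radius of convergence and the conjecture that all $\kappa_p$ are positive is
false. These two conclusions hold whether or not the pair is the dominant
saddle point. We also give results for SU(2) and for the slope of the beta
function.

\end{abstract}

\maketitle

An asymptotically free gauge theory with sufficiently many massless fermions
flows from a free theory in the ultraviolet to an interacting fixed point in
the infrared (IR). A basic question is how much perturbation theory can tell us
about the scaling dimensions at this fixed point. We study this question for a
vectorial theory with gauge group $G={\rm SU}(N)$ and $N_f$ massless Dirac
fermions in the fundamental representation. Our main case is $N=3$, and we also
treat $N=2$. Perturbative coefficients are polynomials in $N_f$, so we may take
$N_f$ to be real.

Let $a=g^2/(16\pi^2)=\alpha/(4\pi)$ be the coupling at the scale $\mu$. We
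write the beta function as
\beq
\beta=\frac{d\alpha}{d\ln\mu}=-2\alpha\,a\,b(a) \ , \quad
b(a)=\sum_{\ell=1}^\infty b_\ell\,a^{\ell-1} \ .
\label{beta}
\eeq
Here $b_1=(2/3)\Delta_f$, with
\beq
\Delta_f=n-N_f \ , \qquad n=\frac{11N}{2} \ .
\eeq
At $\Delta_f=0$ one has $b_2=-b_*$, where $b_*=(25N^2-11)/2$. For small
$\Delta_f>0$ there is thus an IR zero \cite{bz} at
$a_{IR}=\sum_{p\ge1}\tilde a_p\Delta_f^p$, with
\beq
\tilde a_1=\frac{2}{3b_*} \ , \qquad
\frac{\tilde a_2}{\tilde a_1^2}=
\frac32\,\frac{\partial b_2}{\partial\Delta_f}
+\frac{b_3|_{\Delta_f=0}}{b_*} \ .
\label{a12}
\eeq
The $\overline{\rm MS}$ values are listed in Table \ref{values}.

The operator $\bar\psi\psi$ has dimension $3-\gamma$, where
$\gamma=c_1a+O(a^2)$, $c_1=3d_A/N$, and $d_A=N^2-1$. The value of $\gamma$ at
the fixed point has the expansion
\beq
\gamma_{\bar\psi\psi,IR}\equiv\gamma_{IR}=\sum_{p=1}^\infty\kappa_p\,\Delta_f^p
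\ ,
\label{series}
\eeq
whose coefficients are scheme-independent. We denote its partial sums by
$\gamma_{IR,\Delta^p}$. Ryttov calculated $\kappa_p$ for $p\le3$ \cite{gtr}.
Ryttov and Shrock then obtained $\kappa_4$ for SU(3) and estimated the exact
$\gamma_{IR}$ by extrapolating $\gamma_{IR,\Delta^p}$ to $p=\infty$ \cite{rs}.
The four coefficients are positive, and they conjectured that $\kappa_p>0$ for
all $p$ and $N$.

Later work gave $\kappa_4$ for any group and representation and found it
positive in the cases examined \cite{rs2}. The next coefficient needs the
six-loop beta function, which has been calculated in QED but is only partly
known in non-Abelian theories \cite{six}. The known terms have been resummed by
Pad\'e \cite{pade} and Borel \cite{ds} methods. Di Pietro and Serone \cite{ds}
argued that (\ref{series}) is probably divergent, while noting that its
large-order behavior, and even whether it converges, was unknown.

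In this letter we obtain two results for $N=2,3$. (i) The series
(\ref{series}) has zero radius of convergence, and infinitely many $\kappa_p$
are negative. (ii) As $p\to\infty$,
\beq
\kappa_p\simeq{\cal C}\;\tilde a_1^{\,p}\;\Gamma(p+\sigma) \ , \qquad
\sigma=4-\frac{17N}{4} \ ,
\label{main}
\eeq
with the constant ${\cal C}<0$ given in Eq. (\ref{const}). Explicitly,
\begin{align}
{\rm SU}(3):\ \ \kappa_p&\simeq-9.3\times10^{16}
\Big(\frac{2}{321}\Big)^p\,\Gamma\Big(p-\frac{35}{4}\Big) ,
\label{main3}\\
{\rm SU}(2):\ \ \kappa_p&\simeq-2.1\times10^{6}
\Big(\frac{4}{267}\Big)^p\,\Gamma\Big(p-\frac{9}{2}\Big) .
\label{main2}
\end{align}

We use the semiclassical method for large orders \cite{lipatov}. Like its other
applications to four-dimensional gauge theory, this is a physical derivation
rather than a mathematical theorem, so we state its premises. Write the gauge
action as $s/a$, so that an instanton has $s=1/2$. The Borel transform of
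$f=\sum_{p\ge1}f_pa^p$ is $\hat f(s)=\sum_pf_ps^{p-1}/(p-1)!$.

(A) The Borel transforms exist near $s=0$. Their singularities on $0<s\le1$
come from real gauge fields of topological charge $Q=0$, either from stationary
points of the action (including those at infinity) or from zeros of the Dirac
determinant. The leading singular term is given by the one-loop approximation.

(B) Complex fields produce no further singularity with $|s|\le1$.

Result (i) uses only (A), and result (ii) uses both. Renormalons lie at $s$ of
order $1/b_1$ and recede to infinity in an expansion about $b_1=0$ \cite{gg}.

The role of instanton--anti-instanton pairs in large orders was found by
Bogomolny and Fateyev \cite{bf}. It was worked out for $R_{e^+e^-}$ by
Balitsky and by Faleev and Silvestrov \cite{bal}, and Suslov gave the form of
the growth of the $b_\ell$ \cite{suslov}. Those studies were aimed at QCD with
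few flavors, where $b_1$ is large and favors a very large second member of the
pair. At $b_1=0$ the opposite region dominates. Closest to the present work,
Velkovsky and Shuryak \cite{vs} calculated the pair contribution to the vacuum
energy for many flavors and found that it oscillates with $N_f$. We also use
the renormalization of the coupling by instantons due to Callan, Dashen, and
Gross \cite{cdg}. What is new here is the application to the fixed point, where
the size integral supplies just the logarithm that defines $\beta$, and the
exact treatment of the color orientations, which fixes the sign.

If the leading singular term of $\hat f$ at $s=1$ is
$c\,\Gamma(\sigma+1)(1-s)^{-\sigma-1}$, we write
\beq
\Dc f\simeq c\,a^{-\sigma}e^{-1/a} \ .
\label{disc}
\eeq
This is the discontinuity of the Borel sum divided by $2\pi i$. By the binomial
series, the singular term contributes $c\,\Gamma(p+\sigma)$ to $f_p$. Since
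$\Dc f$ is an exponentially small variation of $f$, the operation $\Dc$ obeys
the product and chain rules.

We first show that only a widely separated pair can give a singularity in
$0<s\le1$. Let $F^\pm$ be the self-dual and anti-self-dual parts of the field
strength, with $|F|^2=F^b_{\mu\nu}F^b_{\mu\nu}$. For $Q=0$ one has
$s=\int|F^+|^2/(32\pi^2)=\int|F^-|^2/(32\pi^2)$. The gap theorem of Gursky,
Kelleher, and Streets \cite{gks} states that a Yang-Mills solution on $S^4$
with $F^+\ne0$ has $\int|F^+|^2\ge32\pi^2$. Equality requires $F^+$ to be
covariantly constant in a round metric and to saturate a commutator bound, so
that its components do not commute. The same holds for $F^-$. Hence there is no
solution with $0<s<1$. At $s=1$, the integrability condition for covariant
constancy gives $[F^-,F^+]=0$. This is impossible, because su(2) and su(3) do
not contain two commuting non-Abelian subalgebras.

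Dirac zero modes are excluded by a similar argument, of the type used for
Abelian fields in \cite{fl}. Regard a zero mode $\psi$, of the chirality that
couples to $F^+$, as an $N\times2$ matrix. It obeys
$D^2\psi=-\sum_iM_i\psi\,\sigma_i^T$, where $\sigma_i$ are the Pauli matrices
and the $M_i$ are hermitian, with $\sum_i\tr M_i^2=|F^+|^2/2$. One has
\beq
\sum_i\tr(\psi\sigma_i^T\psi^\dagger)^2
=2|\psi|^4-\tr(\psi^\dagger\psi)^2\le\tfrac32|\psi|^4 \ .
\label{fierz}
\eeq
The Schwarz inequality and the refined Kato inequality
$|D\psi|^2\ge\frac43(\partial|\psi|)^2$ \cite{kato} then give
\beq
-\partial^2\phi\le3^{-1/2}|F^+|\,\phi \ , \qquad \phi=|\psi|^{2/3} \ .
\eeq
Multiply by $\phi$, integrate, and apply the sharp Sobolev inequality
$\int(\partial\phi)^2\ge(8\pi/\sqrt6)(\int\phi^4)^{1/2}$. The result is again
$\int|F^+|^2\ge32\pi^2$. At equality, $\psi$ has rank two by (\ref{fierz}), and
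$\psi/|\psi|$ is covariantly constant in the round metric
$\phi^2\delta_{\mu\nu}$. Then $F^-\psi=0$. For traceless matrices with $N\le3$
this forces $F^-=0$, contradicting $Q=0$.

There remain stationary points at infinity, where the field splits into
separate solutions. For $Q=0$ and $s\le1$ the only possibility is one instanton
and one anti-instanton, with $s=1$.

We now calculate the weight of this pair. Let its members have centers $z_i$
and sizes $\rho_i$, and set
\beq
\xi=\frac{(z_1-z_2)^2+\rho_1^2+\rho_2^2}{\rho_1\rho_2} \ .
\eeq
Let $u$ be the upper $2\times2$ block of the relative orientation
$U\in{\rm SU}(N)$, and define
\beq
X=|\tr u|^2 \ , \qquad V=X-\tfrac12\tr u^\dagger u \ .
\eeq
At large $\xi$ the one-loop measure and the action are \cite{rsch,ss}
\begin{gather}
\prod_{i=1}^2\frac{d^4z_i\,d\rho_i}{\rho_i^5}\;dU\;
\frac{C_N^2}{(2a)^{4N}}\Big(\frac{4X}{\xi^3}\Big)^{n}e^{-s/a} \ ,
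\label{measure}\\
s=1-\frac{2V}{\xi^2}+O(\xi^{-4}\ln\xi) \ .
\label{action}
\end{gather}
Here $dU$ is the normalized Haar measure, $4X/\xi^3$ is the squared overlap of
the fermion zero modes for one flavor, and in the $\overline{\rm MS}$ scheme
\beq
C_N=\frac{2e^{5/6}\,e^{-1.511374N+0.291746n}}{\pi^2(N-1)!\,(N-2)!} \ .
\eeq
We have put $N_f=n$ and dropped the factors $(\mu\rho_i)^{b_1}$. Since
$\xi^2\sim1/a$ in the relevant region, the relative error at the fixed point is
$O(\Delta_f\ln\Delta_f)$.

The measure $d^4z\,d\rho/\rho^5$ is the volume element of the hyperbolic space
$H^5$, and $\xi=2\cosh l$, where $l$ is the distance between the two members.
With one member held fixed, the volume element for the other is
$(8\pi^2/3)\sinh^4l\,dl\simeq(\pi^2/6)\,\xi^3d\xi$. Put $\eta=\xi^{-2}$ and
\beq
\nu=\frac{3n}{2}-2 \ .
\eeq
The fixed member then has density $W\,d^4z\,d\rho/\rho^5$, where
\beq
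W=\frac{\pi^2\,4^nC_N^2}{12\,(2a)^{4N}}\int dU\,X^n
\int_0d\eta\,\eta^{\nu-1}e^{-(1-2V\eta)/a} \ .
\label{W}
\eeq
Only $V>0$ contributes to $s<1$. Changing variables to $s=1-2V\eta$ gives the
singular term $2^{-\nu}(1-s)^{\nu-1}\int dU\,X^nV_+^{-\nu}$, where
$V_+^{-\nu}=\theta(V)V^{-\nu}$. Therefore
\begin{align}
\Dc W&\simeq\frac{\pi^2\,4^nC_N^2}{12\,(2a)^{4N}}
\Big(\frac a2\Big)^{\nu}A_N\,e^{-1/a} \ ,
\label{DW}\\
A_N&=\frac{1}{\Gamma(1-\nu)}\int dU\,X^n\,V_+^{-\nu} \ .
\label{AN}
\end{align}

The integral (\ref{AN}) is defined at $V=0$ by analytic continuation in $\nu$.
To see why, cut off (\ref{W}) smoothly at some small $\eta$ and take the Mellin
transform of the density in $1-s$. It factorizes into an $\eta$ integral and a
$U$ integral. The pole of the first gives the term above, with the continued
$U$ integral as its coefficient. The parametrizations below show that $V=0$ is
a regular level set on which $X>0$. The poles of the second factor thus give
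only nonnegative integer powers of $1-s$, the same on both sides of $s=1$, and
these are not singular. The two sets of poles are distinct, since $\nu=91/4$
for $N=3$ and $\nu=29/2$ for $N=2$.

Next we find the effect of the pairs on $b(a)$. For almost all of the sphere of
large radius $l$ about a member of size $\rho$, the partner has size of order
$\rho/\xi$. A slowly varying background field therefore couples only to the
larger member, through the dipole interaction \cite{cdg}
\beq
S_{\rm int}=\frac{2\pi^2\rho^2}{g^2}\,
\bar\eta^i_{\mu\nu}\,O^{ib}F^b_{\mu\nu} \ .
\eeq
Here $\bar\eta$ is the 't Hooft symbol, and the orientation average is
$\langle O^{ib}O^{jc}\rangle=\delta^{ij}\delta^{bc}/d_A$. The larger member may
be the instanton or the anti-instanton. The sum of
$\frac12\langle S_{\rm int}^2\rangle$ over these two cases is
$8\pi^4\rho^4|F|^2/(g^4d_A)$. Comparing with the Lagrangian
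$|F|^2/(64\pi^2a)$, we find that pairs smaller than $1/\mu$ change the coupling
by
\beq
\delta\Big(\frac1a\Big)=-\frac{2\pi^2W}{d_A\,a^2}\int^{1/\mu}\frac{d\rho}{\rho}
\ .
\label{cdgshift}
\eeq
Since $d(1/a)/d\ln\mu=2b(a)$, it follows that
\beq
\Dc b\simeq\frac{\pi^2}{d_A\,a^2}\,\Dc W \ .
\label{Db}
\eeq

The sign of Eq. (\ref{Db}) matters, so we check this equation in two other
ways. The first uses the operator ${\cal O}=|F|^2/(4g^2)$, whose lowest-order
two-point function is $3d_A/(\pi^4z^8)$. Each member of the pair contributes
$h_i(z)/(2a)$ to ${\cal O}(z)$, where
$h_i=(6/\pi^2)\rho_i^4/[(z-z_i)^2+\rho_i^2]^4$ and $\int d^4z_i\,h_i=1$. The
function $h_i$ is harmonic on $H^5$, so by the mean-value property the two
cross terms in $\langle{\cal O}(z){\cal O}(0)\rangle$ equal the two diagonal
terms. The pair contribution is thus
\beq
\frac{W}{a^2}\int\frac{d^4z_1d\rho_1}{\rho_1^5}\,h_1(z)h_1(0)
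\simeq\frac{12\,W}{\pi^2a^2}\,\frac{\ln(\mu|z|)}{z^8} \ .
\eeq
This shifts the dimension of ${\cal O}$ by $-2\pi^2W/(d_Aa^2)$. That dimension
is $4+\beta'$, where $\beta'=-2a^2\partial_ab$ at a zero of $b$. Because
$\Dc b\propto e^{-1/a}$,
\beq
\Dc\beta'\simeq-2\,\Dc b \ ,
\label{Dbp}
\eeq
and we recover (\ref{Db}).

The second check uses the Euler anomaly coefficient ${\cal A}$, defined by
$-\ln Z=4{\cal A}\ln(\mu L)+\ldots$ on a sphere of radius $L$. The pairs add
$W\,{\rm Vol}(H^5)$ to $\ln Z$, and the logarithmic term of this volume is
$\pi^2\ln(\mu L)$. Hence $\Dc{\cal A}=-\pi^2\Dc W/4$. The gradient formula of
Jack and Osborn \cite{jo},
$\partial_a{\cal A}=-(d_A/4)\,b(a)[1+O(a)]$, again gives (\ref{Db}).

The pairs also contribute to $\gamma(a)$ at fixed $a$, but less strongly. The
two-point function of the bilinear, which may be taken flavor-nonsinglet,
contains two fermion propagators and no factor of $1/g^2$. Each propagator is
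enhanced at most by the inverse overlap, of order $\xi^{3/2}$. So $\Dc\gamma$
is at most of order $a^{-3/2}\Dc W$, up to logarithms, and is negligible
compared with (\ref{Db}). The same is true of the scheme-dependent finite part
of (\ref{cdgshift}), which shifts $a$ by $O(W)$.

Applying $\Dc$ to $b(a_{IR})=0$ now gives $\Dc a_{IR}\simeq\Dc b/b_*$, and so
\beq
\Dc\gamma_{IR}\simeq\frac{c_1}{b_*}\,\Dc b
=\frac{3\pi^2}{Nb_*}\,\frac{\Dc W}{a^2}\bigg|_{a=a_{IR}} \ .
\label{Dgamma}
\eeq
With $\epsilon=\tilde a_1\Delta_f$ we have
$1/a_{IR}=1/\epsilon-\tilde a_2/\tilde a_1^2+O(\epsilon)$. Inserting
(\ref{DW}), we obtain
\beq
\Dc\gamma_{IR}\simeq{\cal C}\,\epsilon^{-\sigma}e^{-1/\epsilon} \ ,
\label{Dfinal}
\eeq
where $\sigma=4N+2-\nu=4-17N/4$ and
\beq
{\cal C}=\frac{\pi^4\,C_N^2\,e^{\tilde a_2/\tilde a_1^2}}{2^{5N/4}\,N\,b_*}\;
A_N \ .
\label{const}
\eeq
Under a change of scheme $a\to a+ka^2+\ldots$, $C_N^2$ is multiplied by
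$e^{-k}$ and $\tilde a_2/\tilde a_1^2$ increases by $k$. Thus ${\cal C}$ is
scheme-independent, as it must be. Its sign is that of $A_N$, which we now
determine without approximation.

For SU(3), $n=33/2$ and $\nu=91/4$. The block $u$ has singular values $1$ and
$|U_{33}|$, and the unitary factor in its polar decomposition is Haar
distributed. Hence
\beq
X=r\,|1+\zeta|^2 \ , \qquad V=X-\tfrac12(1+|\zeta|^2) \ ,
\eeq
where $r$ is uniform on $[0,1]$ and $\zeta$ has density $(2/\pi)(1-|\zeta|^2)$
on the unit disk. This agrees with Eq. (11) of \cite{rsch}. Substitute
$\zeta=(1-w)/(1+w)$, with $w=x+iy$ and $x>0$, and put $R=4r-1$ and
\beq
\lambda=\nu-n-3=\frac{13}{4} \ .
\eeq
Then $X=(R+1)/|1+w|^2$ and $V=(R-|w|^2)/|1+w|^2$, and the measure is
$(8/\pi)\,x\,|1+w|^{-6}d^2w\,dR$. Thus
\begin{align}
A_3&=\frac8\pi\int_{-1}^3dR\,(R+1)^nH(R) \ ,
\label{A3H}\\
H(R)&=\int_{x>0}d^2w\;x\,|1+w|^{2\lambda}\,
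\frac{(R-|w|^2)_+^{-\nu}}{\Gamma(1-\nu)} \ .
\end{align}
We write $\int_{-1}^3=\int_{-1}^\infty-\int_3^\infty$. At fixed $\lambda$ the
integrand is $O(R^{-3/2})$ at large $R$. All the integrals converge absolutely
for $\nu<1$, so we may reorder them there and then continue in $\nu$. We will
show that
\beq
A_3=-\frac{8\,\Gamma(\nu)}{\pi^2}\,(T_0+T_1+T_2) \ , \qquad T_j>0 \ .
\label{A3}
\eeq

In the part $\int_{-1}^\infty$, the $R$ integral is an Euler integral equal to
$(1+|w|^2)^{-\lambda-2}\,\Gamma(\lambda+2)/\Gamma(-n)$. For $n=33/2$,
$1/\Gamma(-n)=-\Gamma(n+1)/\pi$. With $w=\tan(\chi/2)e^{i\theta}$, the
remaining integral over $w$ is
\[
\frac14\int_0^\pi\! d\chi\,(1-\cos\chi)\int_{-\pi/2}^{\pi/2}\! d\theta\,
\cos\theta\,(1+\sin\chi\cos\theta)^\lambda .
\]
The $\cos\chi$ term vanishes by symmetry, and the binomial series gives
$(\pi/2)\sum_j\binom{\lambda}{j}/(j+1)$. In terms of the Euler beta function
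$B$, this part therefore yields
\beq
T_0=\frac{\pi\,(2^{\lambda+1}-1)}{2(\lambda+1)}\,B(n+1,\lambda+2)>0 \ .
\label{T0}
\eeq

For $R\ge3$ we use $H=\Gamma(\nu)\,{\rm Im}\,J/\pi$, where
\beq
J=\int_{x>0}d^2w\;x\,|1+w|^{2\lambda}\,(|w|^2-R-i0)^{-\nu} \ .
\eeq
Write $J=J_h-J_s$, where $J_h$ is the same integral over the half-plane $x>-1$
and $J_s$ is that over the strip $-1<x<0$.

In $J_s$, rotate each half of the $y$ axis by $y\to-iy$. The region $|y|>1+x$
acquires the phase $-ie^{i\pi(\nu-\lambda)}=-1$ and does not contribute to the
imaginary part. The region $|y|<1+x$ acquires the phase $-ie^{i\pi\nu}$, whose
imaginary part is $1/\sqrt2$. Since $x<0$ in the strip, $-{\rm Im}\,J_s$ is
positive. After $x\to-x$, it yields
\begin{align}
T_1=\frac1{\sqrt2}\int_3^\infty&dR\,(R+1)^n\int_0^1dx\;x \nonumber\\
&\times\int_{x-1}^{1-x}dy\;
\frac{[(1-x)^2-y^2]^\lambda}{(R-x^2+y^2)^\nu}>0 \ .
\label{T1}
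\end{align}

In $J_h$, put $1+w=qe^{i\theta}$ with $|\theta|<\pi/2$, and rotate $q\to-iq$.
The overall phase is $e^{i\pi(\nu-\lambda-1)}=i$, and the rest of the integrand
is complex conjugated by $\cos\theta\to-\cos\theta$. So ${\rm Im}\,J_h$ is half
of an integral over the whole plane,
\beq
{\rm Im}\,J_h=-\frac12\int d^2q\;
\frac{q^{2\lambda}\,(1+iq_1)}{(R-1+q^2-2iq_1)^\nu} \ ,
\eeq
where $q_1=q\cos\theta$. We exponentiate the denominator with a Schwinger
parameter $t$ and use
\beq
\int d^2q\,q^{2\lambda}e^{-tq^2+2itvq_1}
=\frac{\pi\Gamma(\lambda+1)}{t^{\lambda+1}e^{tv^2}}\,
{}_1F_1(-\lambda;1;tv^2) .
\eeq
The factor $1+iq_1$ is produced by $1+(2t)^{-1}\partial_v$ at $v=1$. This
replaces ${}_1F_1(-\lambda;1;t)$ by its derivative,
$-\lambda\,{}_1F_1(1-\lambda;2;t)$. The $t$ integral then gives
\beq
{\rm Im}\,J_h=\frac{\pi\lambda}{2}\,B(\lambda+1,n+2)\,R^{-n-2}\,\Phi(1/R) \ ,
\eeq
where $\Phi(\tau)={}_2F_1(1-\lambda,n+2;2;\tau)$. Hence
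\beq
T_2=\frac{\pi\lambda}{2}\,B(\lambda+1,n+2)
\int_0^{1/3}\!d\tau\,(1+\tau)^n\,\Phi(\tau) \ .
\label{T2}
\eeq

The function $\Phi$ changes sign, so we bound this integral. Its Taylor
coefficients obey
\beq
\frac{\Phi_{j+1}}{\Phi_j}=\frac{(j-9/4)(j+37/2)}{(j+1)(j+2)} \ ,
\eeq
and $\Phi_0,\ldots,\Phi_4$ are $1$, $-20.8125$, $84.551$, $-36.110$, and
$-29.114$. For $j\ge3$ the ratio lies between $0$ and $1.7$. Bounding the tail
by a geometric series, we get, for $0\le\tau\le1/3$,
\beq
\Phi(\tau)\ge1-20.82\,\tau+84.55\,\tau^2-59\,\tau^3 \ .
\eeq
The moments $m_j=\int_0^{1/3}d\tau\,(1+\tau)^n\tau^j$ satisfy
\beq
(j+n+1)\,m_j=3^{-j}(4/3)^{n+1}-j\,m_{j-1}-\delta_{j0} \ .
\eeq
Thus $m_0,\ldots,m_3$ are $8.7207$, $2.2964$, $0.63976$, and $0.18391$, and the
integral in (\ref{T2}) exceeds $4$. This proves (\ref{A3}), and hence $A_3<0$.
Summing the series \cite{numerics} gives $T_0=3.9\times10^{-5}$,
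$T_1=3.7\times10^{-4}$, and $T_2=6.9\times10^{-4}$.

For SU(2), $n=11$ and $\nu=29/2$. Here $X=4y$ and $V=4y-1$, where $y\in[0,1]$
has density $(2/\pi)\sqrt{(1-y)/y}$. Therefore
\beq
A_2=\frac{2\cdot4^n\,\Gamma(\nu)}{\pi^2}\,{\rm Im}\int_0^1dy\,
\frac{y^{21/2}(1-y)^{1/2}}{(1-4y-i0)^{29/2}} \ .
\eeq
Deform the path through the upper half-plane into the rays from $0$ to
$-\infty$ and from $+\infty$ to $1$. The integrand is real on the second ray,
and the first ray gives $-i$ times a positive integral. With $\tau=1/(1-4y)$,
\beq
A_2=-\frac{\Gamma(29/2)}{2\pi^2}\int_0^1\!d\tau\,
\tau^{3/2}(1-\tau)^{21/2}\sqrt{1+3\tau}<0 \ .
\label{A2}
\eeq

We can now derive the two results. Let $\hat\gamma(s)$ be the Borel transform
of (\ref{series}) in the variable $\epsilon$. Under (A) it is analytic on
$0\le s<1$, and by (\ref{Dfinal}) its derivatives of sufficiently high order
$k$ behave as
\beq
\hat\gamma^{(k)}(s)\simeq
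\frac{{\cal C}\,\Gamma(\sigma+k+1)}{(1-s)^{\sigma+k+1}}\to-\infty
\quad{\rm as}\ \ s\nearrow1 \ .
\label{blowup}
\eeq
If (\ref{series}) converged for some $\Delta_f\ne0$, then $\hat\gamma$ would be
entire, which contradicts (\ref{blowup}). Suppose next that $\kappa_p\ge0$ for
all large $p$. By Pringsheim's theorem, the circle of convergence of
$\hat\gamma$ then has a singular point on the positive axis, so its radius is
1. All high derivatives of $\hat\gamma$ are then nonnegative on $0\le s<1$,
which also contradicts (\ref{blowup}). This gives (i), with no assumption about
complex saddle points. If (B) holds as well, the singularity at $s=1$ controls
the Taylor coefficients, and (\ref{Dfinal}) gives (ii). In that case all but
finitely many $\kappa_p$ are negative.

We next compare with the finite-order results. By (i), the limit of
$\gamma_{IR,\Delta^p}$ as $p\to\infty$ does not exist for any $\Delta_f>0$, and
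by (ii) the partial sums tend to $-\infty$. The extrapolated values in
\cite{rs}, such as $0.400(5)$ for SU(3) with $N_f=12$, therefore cannot be
interpreted as this limit. Nor can positivity be used to argue that each
partial sum is a lower bound on $\gamma_{IR}$. The singularity lies on the
positive axis, so the series is not Borel summable, as was anticipated in
\cite{ds}.

These conclusions do not count against the low-order truncations. For SU(3)
with $N_f=12$, where $\gamma_{IR,\Delta^4}=0.338$ \cite{rs}, the factor
$e^{-1/\epsilon}$ in (\ref{Dfinal}) is about $3\times10^{-16}$. There is also
no conflict with the positivity of $\kappa_1,\ldots,\kappa_4$. In (\ref{W}) one
has $\eta\sim\nu a\sim\nu/p$, so the term neglected in (\ref{action}) gives a
relative correction of order $\nu^2/p$, up to logarithms. Eq. (\ref{main}) is
thus only asymptotic. It does not give $\kappa_5$ or the order at which the
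first negative coefficient occurs. Our calculation also does not cover $N\ge4$,
where an instanton and an anti-instanton in commuting SU(2) subgroups form an
exact solution with $s=1$.

The slope of the beta function at the fixed point has a similar
scheme-independent expansion, $\beta'_{IR}=\sum_pd_p\Delta_f^p$, known through
$p=5$ \cite{rs2}. The shift of $a_{IR}$ contributes only $O(a\,\Dc b)$ to its
discontinuity. Eqs. (\ref{Dbp}) and (\ref{Dgamma}) therefore give, under (A)
and (B),
\beq
\lim_{p\to\infty}\frac{d_p}{\kappa_p}=-\frac{2b_*}{c_1} \ ,
\eeq
which is $-107/4$ for SU(3) and $-178/9$ for SU(2). The $d_p$ thus also grow
factorially, and they are positive at large $p$.

In summary, we have calculated semiclassically the growth rate, power, and
normalization of the scheme-independent coefficients of $\gamma_{IR}$ at large
order in SU(3) and SU(2) gauge theories with fundamental fermions. The leading
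effect is the displacement of the IR zero of the beta function by
instanton--anti-instanton pairs. It makes the series diverge factorially, and
its sign excludes the conjectured positivity of all the coefficients.

\begin{table}
\caption{Quantities entering Eqs. (\ref{main}) and (\ref{const}). The entries
$\tilde a_2/\tilde a_1^2$ and $C_N$ refer to the $\overline{\rm MS}$ scheme,
and the others are scheme-independent.}
\begin{center}
\begin{tabular}{|c|c|c|} \hline\hline
 & SU(2) & SU(3) \\ \hline
$n$ & $11$ & $33/2$ \\
$\nu$ & $29/2$ & $91/4$ \\
$b_*$ & $89/2$ & $107$ \\
$\tilde a_1$ & $4/267$ & $2/321$ \\
$\tilde a_2/\tilde a_1^2$ & $4735/2136$ & $11675/2568$ \\
$C_N$ & $0.5618$ & $0.3084$ \\
$A_N$ & $-3.7\times10^{6}$ & $-4.6\times10^{17}$ \\
$\sigma$ & $-9/2$ & $-35/4$ \\
${\cal C}$ & $-2.1\times10^{6}$ & $-9.3\times10^{16}$ \\
\hline\hline
\end{tabular}
\end{center}
\label{values}
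\end{table}

\begin{thebibliography}{99}
\bibitem{numerics}
The integral in (\ref{T2}) is $\sum_j\Phi_jm_j=5.61$. Expanding (\ref{T1}) in
$(x^2-y^2)/R$ gives the convergent series
$T_1=2^{-3/2}\sum_k[(\nu)_k/k!]\,m_{k+\lambda+1}P_k$, where
$P_k=2\int dx\,dy\,x\,(x^2-y^2)^k[(1-x)^2-y^2]^\lambda$.
With $e_k=(-1)^kB(k+\frac12,\lambda+1)$, integration by parts in $x\pm y$ gives
$(k+\lambda+2)P_k=e_{k+1}+(k+1)(kP_{k-1}+e_k)/(k+\lambda+1)$.
These values enter only the magnitude of ${\cal C}$, not its sign.
\end{thebibliography}

\end{document}
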